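# Martingale dimension and spectral dimension: a counterexample and a bound for general Markov processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how precise an on-diagonal heat kernel estimate must be in order to bound the martingale dimension $d_{\rm m}$. For every $d>2$ and every function $\phi$ that diverges as $t\to0$, however slowly, we construct a symmetric diffusion with $d_{\rm m}=\infty$ whose heat kernel is within a factor $\phi(t)$ of $t^{-d/2}$ and whose eigenvalue counting function is comparable to $s^{d/2}$. Thus Hino's inequality $d_{\rm m}\le d_{\rm s}$ fails if the spectral dimension is defined as an exponent. In contrast, estimates of order $t^{-d/2}$ up to constants imply $d_{\rm m}\le d\vee1$ for every conservative strong Markov process. No symmetry, path continuity or Harnack inequality is needed.

## 1 Introduction

Motoo and Watanabe [MW] and Kunita and Watanabe [KW] showed that the martingales of a Markov process are stochastic integrals with respect to a countable basis. Davis and Varaiya [DV] developed the corresponding multiplicity theory for arbitrary filtrations. The least size of a basis for the continuous martingales is the martingale dimension $d_{\rm m}$. It equals $n$ for Brownian motion on $\mathbb R^n$. When the state space has no coordinates, one would like to bound it in terms of the transition density, which is often all that is known about the process.

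Kusuoka [Ku] found that $d_{\rm m}=1$ on Sierpinski gaskets. Hino identified $d_{\rm m}$ with the index of the Dirichlet form [H1], proved that it is at most the spectral dimension $d_{\rm s}$ on Sierpinski carpets [H2], and conjectured that $d_{\rm m}\le d_{\rm s}$ holds on more general spaces. Progress followed under Gaussian estimates [Mu] and for a class of low-dimensional spaces [H3]. Eriksson-Bique and Murugan [EM] proved that $d_{\rm m}<\infty$ under two-sided sub-Gaussian estimates. Recently, Chen and Murugan [CM] proved the conjecture for strong local regular Dirichlet forms that satisfy volume doubling, a Poincaré inequality and a capacity upper bound. All these results concern symmetric diffusions with regular geometry, and they leave two questions open:

- The spectral dimension is an exponent, read off from the eigenvalues or from $p_t(x,x)$. Does this exponent alone bound $d_{\rm m}$?
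- Is the inequality a property of Dirichlet forms, or of Markov processes in general?

In this paper, we answer both questions. The answer to the first is negative (Theorem 4.1): for every $d>2$, there is a symmetric diffusion on a compact space with spectral dimension $d$, in both senses, and infinite martingale dimension. Its heat kernel deviates from $t^{-d/2}$ by a factor that grows as slowly as we wish. For the second, we prove the inequality for arbitrary conservative strong Markov processes, including nonreversible ones and those with jumps, provided that the on-diagonal estimates hold up to constants (Theorem 3.1). Together, the theorems give a dichotomy for $d>2$. A bounded error in the on-diagonal estimate forces $d_{\rm m}\le d$, whereas an error tending to infinity does not even force $d_{\rm m}<\infty$. We do not treat unbounded errors when $d\le2$.

The upper estimate starts from Hino's idea of blowing up at a point where the covariance matrix is nondegenerate. As in [CM], the point is selected by a differentiation theorem, which we apply along the paths. In place of energy measures and Sobolev inequalities, we use collisions of two independent copies of the process, estimated by a classical first-entrance argument (cf. [BPS]). The counterexample has a Cantor set of sheets, in the spirit of Laakso [La] and Barlow and Evans [BE]. Our sheets are infinite-dimensional, and they carry energy but no mass.

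Section 2 fixes the definitions. Section 3 deduces the upper estimate from two propositions, whose proofs are postponed to Section 5. The counterexample is constructed in Section 4.

The letters $c$ and $C$ denote positive constants that may change from line to line. In Section 4 they do not depend on the level $k$, unless a subscript says so.

## 2 Martingale dimension of Markov processes

Let $K$ be a Borel subset of a compact metrizable space, and $\mu$ a $\sigma$-finite Borel measure on $K$. Let $(X_t,P_x)$ be a conservative strong Markov process on $K$ with right-continuous paths (a Borel right process). We denote its semigroup by $P_t$ and its minimal completed admissible filtration by $\{\mathcal F_t\}$. We assume that it has a jointly Borel transition density $p_t(x,y)$ with respect to $\mu$.

**Definition 2.1.** Let $\mathfrak M_x$ be the space of continuous $L^2$-bounded $P_x$-martingales that start at $0$. Let $d_{\rm m}(x)\in\mathbb Z_+\cup\{\infty\}$ be the least number of elements of $\mathfrak M_x$ with respect to which every element is a sum of stochastic integrals. The *martingale dimension* is $d_{\rm m}=\sup_x d_{\rm m}(x)$.

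For $M\in(\mathfrak M_x)^n$, let $A=\operatorname{tr}\langle M\rangle$. We call $M$ *nondegenerate* if the matrix $d\langle M\rangle/dA$ is invertible on a set of positive $P_x\otimes dA$-measure.

**Lemma 2.2.** *If some $M\in(\mathfrak M_x)^n$ is nondegenerate, then $d_{\rm m}(x)\ge n$. Conversely, if $d_{\rm m}(x)\ge n$, there are $u>0$ and a bounded Borel map $\boldsymbol f\colon K\to\mathbb R^n$ such that the continuous martingale part of*
$$M_t=E_x[\boldsymbol f(X_u)\mid\mathcal F_t]-E_x[\boldsymbol f(X_u)]\tag{2.1}$$
*is nondegenerate.*

*Proof.* Stochastic integrals with respect to $q$ martingales have bracket densities of rank at most $q$. This gives the first claim.

For the second, let $F=\prod_i f_i(X_{u_i})$ with $0=u_0<u_1<\dots<u_k$ and bounded Borel $f_i$. On $[u_{j-1},u_j]$, the martingale $E_x[F\mid\mathcal F_t]$ is an $\mathcal F_{u_{j-1}}$-measurable multiple of some $E_x[g(X_{u_j})\mid\mathcal F_t]$. Hence the scalar martingales of the form (2.1) generate all square-integrable martingales. By separability, countably many of them suffice, and their continuous parts generate $\mathfrak M_x$.

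The Gram–Schmidt procedure ([DV]; see also the proof of [H1, Theorem 3.4]) identifies $d_{\rm m}(x)$ with the essential supremum of the rank of the bracket density of this family. So $n$ of its members, defined by pairs $(f_i,u_i)$, form a nondegenerate martingale. Nondegeneracy can occur only before time $u=\min_i u_i$. We take $\boldsymbol f=(P_{u_i-u}f_i)_{i\le n}$. ∎

For a strong local regular Dirichlet form $(\mathcal E,\mathcal F)$, we use the terminology of [FOT, H2]. We write $\nu_{f,g}$ for the mutual energy measure, $\nu_f=\nu_{f,f}$, and $\mathcal E_1(f)=\mathcal E(f)+\|f\|_2^2$. By [H1, Theorem 3.4], the AF-martingale dimension equals the *index*. This is the supremum of those $n$ for which there are $f_1,\dots,f_n\in\mathcal F$ such that $(d\nu_{f_i,f_j}/d\nu)_{i,j}$ is invertible on a set of positive $\nu$-measure, where $\nu=\sum_i\nu_{f_i}$.

**Lemma 2.3.** *Let $X$ be the diffusion of a conservative strong local regular Dirichlet form, restricted to the complement of any properly exceptional set. Then the AF-martingale dimension is at most $d_{\rm m}$.*

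*Proof.* Suppose that $Z=(d\nu_{f_i,f_j}/d\nu)_{i,j\le n}$ is invertible on a set $E$ with $\nu(E)>0$. The martingale parts of $f_i(X)$ in the Fukushima decomposition are continuous. Their bracket is $\int Z(X_s)\,dA_s$, where $A$ has Revuz measure $\nu$. Since $E_\mu\int_0^1 1_E(X_s)\,dA_s>0$, these martingales, stopped at time $1$, are nondegenerate for a set of starting points of positive measure. Lemma 2.2 applies. ∎

Consequently, the upper estimate of Section 3 and the example of Section 4 are valid for both notions of martingale dimension.

## 3 Upper estimate for general Markov processes

Let $d>0$ and $C_0\ge1$, and let $V\colon K\times(0,1]\to(0,\infty)$ be Borel. We consider the following conditions, for $x,y\in K$ and $0<s\le t\le1$.

- **(H1)** $\displaystyle p_t(x,y)\le \frac{C_0}{V(x,t)}$ and $\displaystyle\int_Kp_t(x,y)^2\,\mu(dy)\ge\frac1{C_0V(x,t)}$.
- **(H2)** $V(x,s)\le V(x,t)\le C_0(t/s)^{d/2}V(x,s)$.
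- **(H3)** $\displaystyle\lim_{\epsilon\to0}\sup_{x,\,s\le t}P_x\bigl(V(X_s,t)<\epsilon V(x,t)\bigr)=0$.

The basic case is $V(x,t)=t^{d/2}$, in which (H2) and (H3) are automatic. A linear change of time does not affect $d_{\rm m}$, so $(0,1]$ may be replaced by any interval $(0,t_0]$.

**Theorem 3.1.** *Under* (H1)–(H3), *we have $d_{\rm m}\le d\vee1$.*

**Corollary 3.2.** *We have $d_{\rm m}\le d\vee1$ in each of the following cases.*

(i) *$X$ is $\mu$-symmetric and $ct^{-d/2}\le p_t(x,x)\le Ct^{-d/2}$ for all $x$ and $t\le1$.*

(ii) *$\mu$ is doubling for a metric $\rho$ on $K$, and $V(x,t)=\mu(B(x,R(t)))$ for a positive nondecreasing function $R$. Moreover,* (H2) *and the upper bound in* (H1) *hold, and $\sup_{x,\,t\le1}P_x(\rho(x,X_t)>aR(t))\to0$ as $a\to\infty$.*

*Proof.* In (i), $p_t(x,y)^2\le p_t(x,x)p_t(y,y)$ and $\int p_t(x,y)^2\mu(dy)=p_{2t}(x,x)$. In (ii), choose $a$ such that $P_x(\rho(x,X_t)\le aR(t))\ge1/2$. The Schwarz inequality and doubling give the lower bound in (H1). Condition (H3) holds because $V(x,t)\le C_aV(y,t)$ whenever $\rho(x,y)\le aR(t)$. ∎

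**Remark 3.3.** Case (ii) covers conservative processes with sub-Gaussian *upper* estimates, symmetric or not. If $\mu(B(x,r))\asymp r^{d_{\rm H}}$ and $R(t)=t^{1/d_{\rm w}}$, it gives $d_{\rm m}\le(2d_{\rm H}/d_{\rm w})\vee1$. For a general scale function, (H2) holds at small times for every $d$ larger than the spectral dimension defined in [CM].

Two propositions are needed for the theorem. For $T\in(0,1]$ and $J\in\mathbb N$, we set
$$t_j=\frac T2\Bigl(1+\frac jJ\Bigr)\quad(0\le j\le J),\qquad \gamma(J)=\frac{J^{1-d/2}}{\sum_{l=1}^Jl^{-d/2}},\qquad \eta_0=\frac1{2^{2+d/2}C_0^{3}}.$$
A *sampled process from $x$* is a sequence $(X_{t_j})_j$ with the same law as under $P_x$, which is Markov with respect to a given filtration $\{\mathcal G_{t_j}\}$. Primes denote an independent copy.

The first proposition says that a slowly moving function of the process takes nearby values on two copies with appreciable probability.

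**Proposition 3.4.** *Assume* (H1) *and* (H2). *For a sampled process from $x$, let $U_j=H_j(X_{t_j})$ with Borel maps $H_j\colon K\to\mathbb R^n$. Let $G_j\in\mathcal G_{t_j}$ be events on which $V(X_{t_j},T)\ge\epsilon V(x,T)$. If $r>0$ satisfies*
$$\sum_{j<J}P\bigl(G_j^c\cup\{|U_{j+1}-U_j|>r\}\bigr)\le\eta_0J,\tag{3.1}$$
*then*
$$P\Bigl(\bigcup_{j<J}\bigl(G_j\cap G_j'\cap\{|U_j-U_j'|\le2r\}\bigr)\Bigr)\ge\eta_0\,\epsilon\,\gamma(J).$$

The second produces functions of the process that are close to a time-changed Brownian motion. We write $\|\cdot\|$ for the operator norm and $I$ for the identity matrix.

**Proposition 3.5.** *Let $1\le n\le d_{\rm m}$ and $\eta\in(0,1)$. There is $L\ge1$ with the following property. For all $J\in\mathbb N$ and $\kappa\in(0,\eta/2]$, there exist $x\in K$, $T\in(0,1]$, Borel maps $H_j\colon K\to\mathbb R^n$, and a filtered probability space. This space carries a sampled process from $x$, a continuous $\mathbb R^n$-valued martingale $N$, a continuous nondecreasing adapted process $S$, and a stopping time $\zeta\le T$, such that $N_0=0$, $S_0=0$, and:*

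(a) *$S_T\le L$, and $\|\langle N\rangle_t-S_tI\|\le\kappa$ for all $t\le T$;*

(b) *$P(\zeta=T,\ S_{T/2}\ge1/L)\ge1-\eta$;*

(c) *$P\bigl(|H_j(X_{t_j})-N_{t_j}|>\kappa\text{ for some $j$ with }t_j\le\zeta\bigr)\le\kappa$.*

*Proof of Theorem 3.1.* Let $n$ be an integer with $2\le n\le d_{\rm m}$. We show that $n\le d$.

Put $\eta=\eta_0/4$ and take $L$ from Proposition 3.5. Choose $\epsilon$ so that the supremum in (H3) is at most $\eta$. Fix $J$, and set
$$r=2\sqrt{n(L+1)/(\eta J)}.$$
For $\kappa\le(\eta/2)\wedge(r/4)$, take the objects of Proposition 3.5 and define
$$G_j=\{\zeta\ge t_j,\ S_{T/2}\ge1/L,\ V(X_{t_j},T)\ge\epsilon V(x,T)\}.$$
For each $j$, outside an event of probability at most $2\eta+\kappa$, the event $G_j$ occurs and $|U_{j+1}-U_j|\le|N_{t_{j+1}}-N_{t_j}|+r/2$. By (a) and Chebyshev's inequality,
$$\sum_{j<J}P(|N_{t_{j+1}}-N_{t_j}|>r/2)\le 4n(L+1)/r^2=\eta J.$$
Hence (3.1) holds. By Proposition 3.4 and (c), with probability at least $\eta_0\epsilon\gamma(J)-2\kappa$ there is a time $t$ such that
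$$|N_t-N'_t|\le3r\quad\text{and}\quad 2/L\le S_t+S'_t\le2L.\tag{3.2}$$

The martingale $N-N'$ has bracket $\langle N\rangle+\langle N'\rangle$. Its normalized trace $\alpha=n^{-1}\operatorname{tr}\langle N-N'\rangle$ differs from $S+S'$ by at most $2\kappa$. Change time by $\alpha$, and continue with an independent Brownian motion after time $\alpha_T$. This gives a continuous martingale $W^\kappa$ with
$$N_t-N_t'=W^\kappa_{\alpha_t},\qquad\|\langle W^\kappa\rangle_a-aI\|\le4\kappa\quad(a\ge0).$$
By the martingale central limit theorem [EK, Theorem 7.1.4], $W^\kappa$ converges in law, as $\kappa\to0$, to a standard Brownian motion $W$ in $\mathbb R^n$. The event below is closed, so (3.2) yields
$$P\Bigl(\min_{1/L\le a\le3L}|W_a|\le3r\Bigr)\ge\eta_0\epsilon\gamma(J).\tag{3.3}$$

Now let $J\to\infty$. The constants $L$ and $\epsilon$ do not depend on $J$, and $r\asymp J^{-1/2}$. The order of $\gamma(J)$ is $J^{1-d/2}$ if $d>2$, is $1/\log J$ if $d=2$, and is $1$ if $d<2$.

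If $n\ge3$, the left side of (3.3) is at most $E[(3r/|W_{1/L}|)^{n-2}]=O(J^{1-n/2})$, which forces $d\ge n$. If $n=2$, it tends to zero because points are polar, which forces $d\ge2$. ∎

## 4 A diffusion with finite spectral dimension and infinite martingale dimension

For a Dirichlet form with discrete spectrum, $\mathcal N(s)$ denotes the number of eigenvalues not exceeding $s$, counted with multiplicity.

**Theorem 4.1.** *Let $d>2$, and let $\phi\colon(0,1]\to[1,\infty)$ satisfy $\phi(t)\to\infty$ as $t\to0$. There exist a compact connected metrizable space $K$, a finite measure $\mu$ with full support, and a conservative irreducible strong local regular Dirichlet form on $L^2(K,\mu)$ with the following properties.*

(i) *For all $t\le1$ and all $z$ outside a properly exceptional set,*
$$c\,\phi(t)^{-1}t^{-d/2}\le p_t(z,z)\le C\phi(t)\,t^{-d/2}.\tag{4.1}$$

(ii) *The spectrum is discrete, and $cs^{d/2}\le\mathcal N(s)\le Cs^{d/2}$ for $s\ge1$.*

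(iii) *The AF-martingale dimension is infinite.*

Combining this with Corollary 3.2 (i) and Lemma 2.3 gives the dichotomy announced in the introduction.

**Corollary 4.2.** *Let $d>2$, and let $\phi\ge1$ be nonincreasing. If $\phi$ is bounded, every conservative symmetric diffusion satisfying (4.1) has martingale dimension at most $d$. If $\phi$ is unbounded, some such diffusion has infinite martingale dimension.*

The space $K$ will be a subset of $F\times Y$, where $F$ is an infinite-dimensional torus and $Y$ is $d$-dimensional. Sheets $F\times\{y\}$ are placed over a Cantor set $S\subset Y$, and they supply the martingales. All the mass lies on countably many pieces of $Y$, attached to the sheets at a dense set of nonpolar points. The pieces of level $k$ can be made extremely small, so the heat kernel detects that level only at extremely small times.

### 4.1 The sheet

Let $\mathbb T=\mathbb R/\mathbb Z$ and $F=\mathbb T^{\mathbb N}$. We regard $\mathbb T^n$ as a subset of $F$ by setting the remaining coordinates equal to zero. Let $D_0=\{0\}$, and let $D_k$ be the set of points of $\mathbb T^k$ with coordinates in $2^{-k}\mathbb Z$. These finite sets increase, and their union is dense in $F$.

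On $\mathbb T^n$, define the weight
$$w_n(x)=a_n\sum_{k\ge0}2^{-kn}\operatorname{dist}(x,2^{-k}\mathbb Z^n)^{1-n}.$$
The integral of the $k$-th term is a constant multiple of $2^{-k}$, so we can choose $a_n>0$ such that $\int w_n\,dx=2^{-n}$. Note that $\inf w_n>0$. For a Lipschitz function $g$ of finitely many coordinates, set
$$\mathcal E_F(g)=\sum_{n\ge1}\int_{\mathbb T^n}|\nabla_ng|^2w_n\,dx<\infty,$$
where $\nabla_ng$ is the gradient of $g|_{\mathbb T^n}$.

Partition $\mathbb T^n$ into cubes of side $2^{-k}$ centered at the points of $2^{-k}\mathbb Z^n$. On each cube, let $\Pi_kg$ be the value of $g$ at the center.

**Lemma 4.3.** *We have*
$$\int_{\mathbb T^n}|g-\Pi_kg|^2dx\le C_n2^{-k}\mathcal E_F(g).\tag{4.2}$$
*Moreover, there are constants $0=R_0\le R_1\le\cdots$ such that*
$$|g(x)-g(0)|^2\le R_k\,\mathcal E_F(g),\qquad x\in D_k.\tag{4.3}$$

*Proof.* Let $Q$ be one of the cubes, $x_0$ its center, and $g_Q$ the mean of $g$ on $Q$. The classical potential estimate gives
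$$|g(x_0)-g_Q|\le C_n\int_Q|\nabla_ng|\,|x-x_0|^{1-n}dx.$$
On $Q$ we have $|x-x_0|^{1-n}\le C_n2^{kn}w_n$, and $\int_Q|x-x_0|^{1-n}dx\le C_n2^{-k}$. By the Schwarz inequality,
$$|Q|\,|g(x_0)-g_Q|^2\le C_n2^{-k}\int_Q|\nabla_ng|^2w_n\,dx.$$
Adding the Poincaré inequality on $Q$ and summing over the cubes gives (4.2). Since $\Pi_0g=g(0)$, inequality (4.2) on $\mathbb T^k$ bounds the $L^2$-norm of $\Pi_kg-g(0)$. This gives (4.3). ∎

We now fix two sequences that depend only on $d$:
$$b_k=\frac1{2^k\,\#D_k\,(1+R_k)},\qquad\Phi_k=\frac{2^{kd/2}}{b_k}.$$
Then $b_0=\Phi_0=1$, $b_k$ decreases, and $\Phi_k$ increases.

### 4.2 The base and a Cantor set in it

By Laakso [La], there is a compact geodesic space $(Y,\rho)$ with an Ahlfors $d$-regular measure $\lambda$ that supports a weak $(1,1)$-Poincaré inequality. For integer $d$, a flat torus will do. We scale $\rho$ so that $\operatorname{diam}Y=1/4$.

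Cheeger's theorem [Ch, Section 4] assigns to each Lipschitz function $g$ a measurable Euclidean vector $\nabla g$ whose length is comparable to the pointwise Lipschitz constant of $g$. The map $g\mapsto\nabla g$ is linear and local, obeys the Leibniz and chain rules, and is closable in $L^2$ on every open set. Since $Y$ is geodesic, on every ball $B$ of radius $\ell\le1$ we have [HK, Section 9]
$$\|g-g_B\|_{L^1(B)}\le C\ell\|\nabla g\|_{L^1(B)},\qquad\|g-g_B\|_{L^{2d/(d-2)}(B)}\le C\|\nabla g\|_{L^2(B)}.\tag{4.4}$$
Here $g_B$ is the mean with respect to $\lambda$. By the Hölder and Young inequalities, (4.4) implies the $L^2$-Poincaré inequality on $B$, and also
$$\|g\|_{L^2(B)}^2\le s^2\|\nabla g\|^2_{L^2(B)}+Cs^{-d}\|g\|_{L^1(B)}^2,\qquad0<s\le\ell.\tag{4.5}$$

We construct families $\mathcal B_k$ of disjoint open balls of radius $\ell_k$, with masses $m_k=1/\#\mathcal B_k$. Start with $\mathcal B_0=\{Y\}$ and $\ell_0=1$. Given $\mathcal B_k$, take $\ell_{k+1}$ very small and put
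$$n_k=\lfloor2^{k+1}m_k\ell_{k+1}^{2-d}\rfloor,\qquad s_k=c\,\ell_kn_k^{-1/d}.$$
If $c$ is small, Ahlfors regularity provides $n_k$ points in the concentric ball $\frac14B$ of each $B\in\mathcal B_k$, at mutual distances at least $s_k$. The balls of radius $\ell_{k+1}$ about these points form $\mathcal B_{k+1}$.

As $\ell_{k+1}\to0$, we have $n_k\to\infty$ and $\ell_{k+1}/s_k\to0$. For small $\ell_{k+1}$, the new balls are therefore disjoint, and their closures lie in the balls $\frac12B$. Since $m_{k+1}=m_k/n_k$, we obtain
$$2^{-k}\ell_k^{d-2}\le m_k\le2^{1-k}\ell_k^{d-2}\qquad(k\ge0).\tag{4.6}$$

Write $r_k=2^{k/2}\ell_k$. At each step $k\ge1$, we take $\ell_k$ so small that, in addition,
$$r_k\le\frac{r_{k-1}}{2\Phi_k},\qquad\inf_{t\le r_k^2}\phi(t)\ge\Phi_{k+1},\qquad 2^{k(2+d/2)}\,\#D_k\,\ell_k^2\le1.\tag{4.7}$$
This is possible because $\Phi_{k+1}$ was fixed beforehand.

Let $S_k$ be the union of the balls in $\mathcal B_k$, and let $S=\bigcap_kS_k$. Let $m$ be the probability measure on the compact set $S$ that gives mass $m_k$ to each ball in $\mathcal B_k$.

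**Lemma 4.4.** *For every Lipschitz function $g$ on $Y$ and every $k\ge0$,*
$$\int g^2dm\le C_k\int_{S_k}(|\nabla g|^2+g^2)\,d\lambda,\tag{4.8}$$
$$\int_{S_k}g^2d\lambda\le Cr_k^2\Bigl(\int_{S_k}|\nabla g|^2d\lambda+\int g^2dm\Bigr).\tag{4.9}$$

*Proof.* Let $\ell_{k+1}<r\le\ell_k$. A ball $B(y,r)$ meets at most $C$ members of $\mathcal B_k$. In each of them it meets at most $C(1+(r/s_k)^d)$ members of $\mathcal B_{k+1}$. Hence
$$m(B(y,r))\le Cm_{k+1}+Cm_k(r/\ell_k)^d.$$
By (4.6), $\int_{\ell_{k+1}}^{\ell_k}m(B(y,r))r^{1-d}dr\le C2^{-k}$. Summing over $k$, we get
$$\sup_y\int\rho(y,y')^{2-d}\,m(dy')\le C.\tag{4.10}$$

Let $B\in\mathcal B_k$. Then $S\cap B\subset\frac12B$. For $y\in\frac12B$, apply the first inequality of (4.4) to $B$ and to the balls $B(y,2^{-i}\ell_k)$, $i\ge1$. Telescoping gives
$$|g(y)-g_B|\le C\int_B|\nabla g(y')|\,\rho(y,y')^{1-d}\lambda(dy').$$
Let $\mathcal T\colon L^2(\lambda)\to L^2(m)$ be the operator with kernel $\rho^{1-d}$. Since $d>2$, the kernel of $\mathcal T\mathcal T^*$ is at most $C\rho^{2-d}$. By (4.10) and the Schur test, $\mathcal T$ is bounded. Therefore
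$$\int_B|g-g_B|^2dm\le C\int_B|\nabla g|^2d\lambda.$$
This implies (4.8). It also gives
$$m_kg_B^2\le2\int_Bg^2dm+C\int_B|\nabla g|^2d\lambda.$$
Insert this into $\int_Bg^2d\lambda\le C\ell_k^2\int_B|\nabla g|^2d\lambda+C\ell_k^dg_B^2$. Since $\ell_k^d/m_k\le r_k^2$, summing over $B$ gives (4.9). ∎

### 4.3 The Dirichlet form

Define
$$K=(F\times S)\cup\bigcup_{k\ge0}(D_k\times\overline{S_k}),\qquad\mu_k=b_k\sum_{x\in D_k}\delta_x\otimes\lambda|_{S_k},\qquad\mu=\sum_{k\ge0}\mu_k.$$
Since $\overline{S_k}$ decreases to $S$, the set $K$ is compact. It is connected because every sheet meets $\{0\}\times Y$ and every ball of $\mathcal B_k$ meets $S$. The support of $\mu$ is $K$. If $\pi\colon K\to Y$ is the projection, then
$$\lambda\le\pi_*\mu\le2\lambda.\tag{4.11}$$

Let $\mathcal C$ consist of the restrictions to $K$ of functions $f(x,y)$ that depend on finitely many coordinates of $x$ and are Lipschitz in those coordinates and $y$. For $f\in\mathcal C$, set
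$$\mathcal E^{(k)}(f)=b_k\sum_{x\in D_k}\int_{S_k}|\nabla f(x,\cdot)|^2d\lambda,\qquad\mathcal E(f)=\sum_{k\ge0}\mathcal E^{(k)}(f)+\int_S\mathcal E_F(f(\cdot,y))\,m(dy).\tag{4.12}$$

**Proposition 4.5.** *The form $(\mathcal E,\mathcal C)$ is closable in $L^2(K,\mu)$. Its closure $(\mathcal E,\mathcal F)$ is a conservative strong local regular Dirichlet form of infinite index.*

*Proof.* Let $(f_i)$ be an $\mathcal E$-Cauchy sequence in $\mathcal C$ that tends to $0$ in $L^2(\mu)$. For $x\in D_k$, closability on $S_k$ shows that $\nabla f_i(x,\cdot)\to0$ in $L^2(S_k,\lambda)$. By (4.8), $f_i(x,\cdot)\to0$ in $L^2(m)$ for every $x\in\bigcup_kD_k$.

Integrating (4.2) with respect to $m$, we obtain, for all $n$ and $k$,
$$\limsup_{i\to\infty}\int_S\int_{\mathbb T^n}f_i^2\,dx\,dm\le C_n2^{-k}\sup_i\mathcal E(f_i).$$
Thus $f_i\to0$ in $L^2(\mathbb T^n\times S,dx\otimes m)$. The gradients $\nabla_nf_i$ converge in $L^2(w_ndx\otimes m)$, and hence in $L^2(dx\otimes m)$. Integration by parts in $x$ shows that their limit is zero.

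The family of all gradients in (4.12) is Cauchy in a Hilbert direct sum, and each of its components tends to zero. Therefore $\mathcal E(f_i)\to0$, which proves closability.

The algebra $\mathcal C$ contains the constants, separates points, and is stable under Lipschitz compositions. The form is Markovian and strong local on $\mathcal C$. These properties pass to the closure [FOT, Section 3.1], which is regular. It is conservative because $\mathcal E(1)=0$.

By the Leibniz rule, the energy measure of $f\in\mathcal C$ is twice the sum of the measures whose total masses appear in (4.12). Take $f_i=\sin2\pi x_i$ for $i\le n$. The matrix of measures $(\nu_{f_i,f_j})$ dominates, in the sense of quadratic forms,
$$8\pi^2\operatorname{diag}(\cos^22\pi x_i)\,w_n\,dx\otimes m\qquad\text{on }\mathbb T^n\times S.$$
Its density is therefore invertible on a set of positive measure. Since $n$ is arbitrary, the index is infinite. ∎

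The next estimate shows that the high levels are invisible at a given scale.

**Lemma 4.6.** *For $f\in\mathcal C$ and $k\ge0$,*
$$\sum_{j>k}\|f\|^2_{L^2(\mu_j)}\le Cr_{k+1}^2\bigl(\mathcal E(f)+\|f\|^2_{L^2(\mu_0)}\bigr).\tag{4.13}$$

*Proof.* By (4.9),
$$\|f\|_{L^2(\mu_j)}^2\le Cr_j^2\Bigl(\mathcal E^{(j)}(f)+b_j\sum_{x\in D_j}\int f(x,y)^2\,m(dy)\Bigr).$$
By (4.3), $f(x,y)^2\le2f(0,y)^2+2R_j\mathcal E_F(f(\cdot,y))$ for $x\in D_j$. The choice of $b_j$ and (4.8) with $k=0$ now bound the second term in the parentheses by $C(\mathcal E(f)+\|f\|^2_{L^2(\mu_0)})$. Sum over $j>k$, using $r_{j+1}\le r_j/2$. ∎

Apply (4.13) with $k=0$ to $f-\int f(0,y)\,\lambda(dy)$, and use the Poincaré inequality on $Y$. This gives a spectral gap, so the form is irreducible.

### 4.4 Heat kernel and eigenvalues

For $r\in(0,1]$, define $k(r)$ by $r_{k(r)+1}<r\le r_{k(r)}$, and put $\psi(r)=\Phi_{k(r)+1}$. The function $\psi$ is nonincreasing and left-continuous. By (4.7),
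$$\psi(\sqrt t)\le\Phi_1\phi(t),\qquad s\,\Phi_{k(s)}\le r\,\psi(r)\quad(0<s\le r\le1).\tag{4.14}$$
The second inequality is clear if $k(s)\le k(r)+1$. Otherwise $s\Phi_{k(s)}\le r_{k(s)-1}\le r_{k(r)+1}<r$.

**Proposition 4.7.** *For $f\in\mathcal F$ and $0<r\le1$,*
$$\|f\|_2^2\le Cr^2\mathcal E_1(f)+C\Phi_{k(r)}r^{-d}\|f\|_1^2.\tag{4.15}$$

*Proof.* We may assume that $f\in\mathcal C$. Let $k=k(r)$ and $j\le k$. Apply (4.5) on each ball of $\mathcal B_j$ with $s=2^{-k/2}r\le\ell_j$. Summing over the balls and over $D_j$ gives
$$\|f\|^2_{L^2(\mu_j)}\le r^2\mathcal E^{(j)}(f)+C\,2^{kd/2}b_j^{-1}r^{-d}\|f\|_{L^1(\mu_j)}^2.$$
Sum over $j\le k$ and add (4.13). ∎

We use Davies's method in the following form [CKS, Theorems 2.1 and 3.25]; see also [BBCK, Section 3]. Suppose that a strong local regular Dirichlet form on a compact space satisfies
$$\|f\|_2^{2+4/\beta}\le A\bigl(\mathcal E(f)+\delta\|f\|_2^2\bigr)\|f\|_1^{4/\beta}.\tag{4.16}$$
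If $\Psi\in\mathcal F\cap C(K)$ and $\nu_\Psi\le\Lambda^2\mu$, then for almost every $(z,z')$,
$$p_t(z,z')\le C_\beta(A/t)^{\beta/2}\exp\bigl(\delta t+2\Lambda^2t-|\Psi(z)-\Psi(z')|\bigr).\tag{4.17}$$
The case $\Psi=0$ holds for every symmetric Markov semigroup satisfying (4.16).

*Proof of Theorem 4.1.* Assertion (iii) follows from Proposition 4.5.

*Upper bound in* (i). Fix $t=r^2\le1$ and put $\beta=d+1$. For $s\le r$, (4.14) and (4.15) give
$$\|f\|_2^2\le Cs^2\bigl(\mathcal E(f)+t^{-1}\|f\|_2^2\bigr)+Cr\psi(r)s^{-\beta}\|f\|_1^2.$$
For $s>r$ this inequality is trivial. Optimizing in $s$ yields (4.16) with $A^{\beta/2}=Cr\psi(r)$ and $\delta=1/t$.

Take $\Psi(z)=a\rho(\pi z,y)$. This function is constant on each sheet, so $\nu_\Psi\le Ca^2\mu$. Letting $a$ and $y$ range over countable dense sets, we obtain from (4.17)
$$p_t(z,z')\le C\psi(\sqrt t)\,t^{-d/2}\exp\bigl(-c\rho(\pi z,\pi z')^2/t\bigr)\quad\text{a.e.}\tag{4.18}$$
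By [BBCK, Theorem 3.1], outside a properly exceptional set the diffusion has a symmetric transition density. This density satisfies the Chapman–Kolmogorov equation and the bound $p_t\le C\psi(\sqrt t)t^{-d/2}$ at every point. Now use (4.14).

*Lower bound in* (i). Let $t=2^{-i}$, and put $R^2=C_1t\log(2\psi(\sqrt t))$. If $C_1$ is large, (4.11) and (4.18) show that, for almost every $z$,
$$P_z\bigl(\rho(\pi z,\pi X_t)>R\bigr)\le C\psi(\sqrt t)\,e^{-cR^2/t}\le1/2.$$
For $y\in Y$, let $E=\pi^{-1}(B(y,3R))$. Then $P_t1_E\ge1/2$ almost everywhere on the open set $\pi^{-1}(B(y,R))$. By quasi-continuity, this holds quasi-everywhere there [FOT, Lemma 2.1.4 and Theorem 4.2.3].

We use this for all $i$ and for $y$ in a countable dense set, and enlarge the properly exceptional set accordingly. For every remaining $z$, the Schwarz inequality gives
$$p_{2t}(z,z)\ge\frac1{4\mu(E)}\ge cR^{-d}\ge\frac{c\,t^{-d/2}}{\psi(\sqrt t)}.$$
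Both $p_t(z,z)$ and $\psi(\sqrt t)$ are nonincreasing in $t$. Hence the lower bound in (4.1) holds for all $t\le1$.

*Proof of* (ii). For $r\le1$, the space $Y$ contains at least $cr^{-d}$ disjoint balls of radius $r$. Take the tent functions on these balls and compose them with $\pi$. By (4.11), they have Rayleigh quotients at most $Cr^{-2}$. Their supports overlap only in null sets, so $\mathcal N(Cr^{-2})\ge cr^{-d}$. Together with $\mathcal N(0)\ge1$, this gives the lower bound.

For the upper bound, let $B\in\mathcal B_j$ with $j\le k(r)$, and put $s=2^{-j/2}r\le\ell_j$. Consider the closure of $\int_B|\nabla g|^2d\lambda$ on Lipschitz functions. By (4.5) and (4.17), its heat kernel at time $s^2$ is at most $Cs^{-d}$. It therefore has at most $C(\ell_j/s)^d=C(r_j/r)^d$ eigenvalues below $s^{-2}$.

Require $f(x,\cdot)|_B$ to be orthogonal to the corresponding eigenfunctions, for all $j\le k(r)$, $x\in D_j$ and $B\in\mathcal B_j$. By (4.6) and (4.7), the number of these conditions is at most
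$$Cr^{-d}\sum_j\#D_j\,m_j^{-1}r_j^d\le Cr^{-d}\sum_j2^{j(1+d/2)}\,\#D_j\,\ell_j^2\le Cr^{-d}.$$
They imply $\|f\|_{L^2(\mu_j)}^2\le r^2\mathcal E^{(j)}(f)$ for $j\le k(r)$. Adding (4.13), we get $\|f\|_2^2\le Cr^2\mathcal E_1(f)$ on a subspace of $\mathcal F$ of codimension at most $Cr^{-d}$. The min–max principle completes the proof. ∎

**Remark 4.8.** With $\phi(t)=\log(e/t)$, the example satisfies the Sobolev inequality of every dimension larger than $d$. Thus a Sobolev inequality alone does not bound the martingale dimension. In Hino's criterion [H2, Section 3], it is the combination with a special harmonic map that does so.

## 5 Proof of Propositions 3.4 and 3.5

### 5.1 Collisions of two copies

*Proof of Proposition 3.4.* Write $\delta=T/(2J)$ and $V=V(x,T)$, and define
$$q_t(z,z')=\int p_t(z,y)p_t(z',y)\,\mu(dy),\qquad Y_j=q_\delta(X_{t_j},X'_{t_j}),$$
$$E_j=G_j\cap G_j'\cap\{|U_j-U_j'|\le2r\}.$$
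By independence, the Chapman–Kolmogorov equation, (H1) and (H2),
$$E[Y_j]=\int p_{t_{j+1}}(x,y)^2\,\mu(dy)\ge\frac1{C_0V}.\tag{5.1}$$

We first show that half of the sum of these expectations comes from the events $E_j$. For $y\in K$, let $\chi_j(y)$ be the indicator of $G_j^c\cup\{|H_{j+1}(y)-U_j|>r\}$. The triangle inequality gives $1_{E_j^c}\le\chi_j(y)+\chi_j'(y)$ for every $y$. By the symmetry between the two copies and the Markov property,
$$\begin{aligned}E[Y_j;E_j^c]&\le2E\int\chi_j(y)\,p_\delta(X_{t_j},y)\,p_{t_{j+1}}(x,y)\,\mu(dy)\\&\le\frac{2^{1+d/2}C_0^2}V\,P\bigl(G_j^c\cup\{|U_{j+1}-U_j|>r\}\bigr).\end{aligned}$$
Here we used $t_{j+1}\ge T/2$. Together with (3.1) and (5.1), this yields
$$\sum_{j<J}E[Y_j;E_j]\ge\frac J{2C_0V}.\tag{5.2}$$

Next, let $\iota$ be the first index for which $E_\iota$ occurs. On $\{\iota=i\}$, for $j\ge i$ and $l=j-i+1$, we have
$$E[Y_j\mid\mathcal G_{t_i}\otimes\mathcal G'_{t_i}]=q_{l\delta}(X_{t_i},X'_{t_i})\le\frac{C_0}{V(X_{t_i},l\delta)}\le\frac{C_0^2(2J/l)^{d/2}}{\epsilon V}.$$
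Consequently,
$$\sum_{j<J}E[Y_j;E_j]\le P(\iota<J)\,\frac{C_0^2(2J)^{d/2}}{\epsilon V}\sum_{l=1}^Jl^{-d/2}.$$
Comparison with (5.2) proves the proposition. ∎

### 5.2 Blowup along the paths

Let $n\le d_{\rm m}$. Take a starting point and a martingale $M$ of the form (2.1), as provided by Lemma 2.2. We write $P$ for the corresponding law. Let $M=M^c+M^d$ be the decomposition into continuous and purely discontinuous parts, and set
$$A=\operatorname{tr}\langle M^c\rangle,\qquad\tau_a=\inf\{t:A_t>a\}.$$
Let $Q$ be the finite measure $P\otimes da$ on $\{(\omega,a):0<a<A_u(\omega)\}$. On this set, $\tau_a<u$.

We have $\langle M^c\rangle_t=\Gamma(A_t)$, where $\Gamma(a)=\langle M^c\rangle_{\tau_a}$ is a Lipschitz matrix function. Its derivative $Z_a$ exists $Q$-almost everywhere. Being a left derivative, $Z_a$ is $\mathcal F_{\tau_a}$-measurable. By nondegeneracy, the set $\Xi$ on which $Z_a$ is invertible has $Q(\Xi)>0$.

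The clock $A$ may be singular with respect to real time. We therefore normalize by its increment over the recent past. For $T>0$, put
$$\sigma^2=a-A_{(\tau_a-T)\vee0},\qquad\bar S_t=\sigma^{-2}(A_{\tau_a+t}-a).$$
The variable $\sigma$ is $\mathcal F_{\tau_a}$-measurable. It is positive $Q$-almost everywhere, and it tends to $0$ as $T\to0$.

**Lemma 5.1.** *For all $T>0$ and $L\ge1$, the set $\mathcal A=\{\bar S_{T/2}<1/L\}\cup\{\bar S_T>L\}$ satisfies $Q(\mathcal A)\le10E[A_u]/L$.*

*Proof.* Fix $\omega$. Let $e_i=A_{iT/2}$, with $e_i=0$ for $i<0$, and put $h_i=e_{i+3}-e_{i-2}$. Then $\sum_{i\ge0}h_i\le5A_u$.

Suppose that $a\in(e_i,e_{i+1})$ is at distance at least $h_i/L$ from both endpoints. Then $\tau_a\in[iT/2,(i+1)T/2]$. The three numbers $\sigma^2$, $A_{\tau_a+T/2}-a$ and $A_{\tau_a+T}-a$ all lie in $[h_i/L,h_i]$, so $(\omega,a)\notin\mathcal A$. The remaining values of $a$ have Lebesgue measure at most $\sum_i2h_i/L\le10A_u/L$. ∎

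**Lemma 5.2.** *Fix $L$. As $T\to0$,*
$$\sigma^{-1}\sup\{|M^d_{\tau_a+t}-M^d_{\tau_a}|:\bar S_t\le L\}\to0\quad\text{in $Q$-measure}.$$

*Proof.* We treat each component separately. The times in question lie in $[\tau_a,\tau_{a+L\sigma^2}]$, and both endpoints are stopping times.

A purely discontinuous $L^2$-bounded martingale is an $L^2$-limit of finite sums of compensated jumps [DM, Chapter VIII]. We can thus write $M^d=D^{(1)}+D^{(2)}$, where $D^{(1)}$ has finite variation and $E\langle D^{(2)}\rangle_\infty$ is as small as we wish.

The variation of $D^{(1)}$ up to time $\tau_a$ is monotone in $a$, and hence differentiable almost everywhere. So the variation over our interval is $O(\sigma^2)=o(\sigma)$, $Q$-almost everywhere.

Likewise, $a\mapsto\langle D^{(2)}\rangle_{\tau_a}$ has a derivative $g(a)$, with $\int g\,dQ\le E\langle D^{(2)}\rangle_\infty$. The increment of this bracket over our interval, divided by $\sigma^2$, tends to $Lg(a)$. Apply Lenglart's inequality [JS, Lemma I.3.30] after time $\tau_a$, and integrate in $a$. For $\kappa,b>0$, we get
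$$\limsup_{T\to0}Q\Bigl(\sigma^{-1}\sup_{\bar S_t\le L}|D^{(2)}_{\tau_a+t}-D^{(2)}_{\tau_a}|>\kappa\Bigr)\le\frac{b\,E[A_u]}{\kappa^2}+\frac{L\,E\langle D^{(2)}\rangle_\infty}b.$$
Choose $b$ small first, and then $E\langle D^{(2)}\rangle_\infty$. ∎

*Proof of Proposition 3.5.* By Lemma 5.1, we can fix $L$ such that $Q(\mathcal A)\le\eta Q(\Xi)/8$ for every $T$. On $\Xi$, define
$$\bar U_t=\sigma^{-1}Z_a^{-1/2}(M_{\tau_a+t}-M_{\tau_a}),\qquad\bar N_t=\sigma^{-1}Z_a^{-1/2}(M^c_{\tau_a+t}-M^c_{\tau_a}).$$
Then
$$\langle\bar N\rangle_t=Z_a^{-1/2}\,\frac{\Gamma(a+\sigma^2\bar S_t)-\Gamma(a)}{\sigma^2}\,Z_a^{-1/2}.$$
Let $\mathcal D\subset\Xi$ be the set on which either $\tau_a+T>u$, or
$$|\bar U_t-\bar N_t|\vee\|\langle\bar N\rangle_t-\bar S_tI\|>\kappa\quad\text{for some $t\le T$ with }\bar S_t\le L.$$
By the differentiability of $\Gamma$ and Lemma 5.2, $Q(\mathcal D)\to0$ as $T\to0$. Fix $T\le1$ such that $Q(\mathcal D)\le\kappa Q(\Xi)/4$.

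By Fubini's theorem, there is a number $a$ whose sections satisfy
$$\frac2\eta P(\mathcal A_a\cap\Xi_a)+\frac1\kappa P(\mathcal D_a)<P(\Xi_a).$$
Write $\tau=\tau_a$. Since $\Xi_a\in\mathcal F_\tau$, on a subset of $\Xi_a$ of positive probability we have
$$P(\mathcal A_a\mid\mathcal F_\tau)<\eta/2,\qquad P(\mathcal D_a\mid\mathcal F_\tau)<\kappa.\tag{5.3}$$
In particular, $\tau+T\le u$ there. Set
$$\zeta=T\wedge\inf\{t:\bar S_t>L\text{ or }\|\langle\bar N\rangle_t-\bar S_tI\|>\kappa\},\qquad N_t=\bar N_{t\wedge\zeta},\qquad S_t=\bar S_{t\wedge\zeta}.$$
By the strong Markov property, $\bar U_{t_j}=H_j(X_{\tau+t_j})$ almost surely on this subset, where
$$H_j(z)=\sigma^{-1}Z_a^{-1/2}\bigl(P_{u-\tau-t_j}\boldsymbol f(z)-P_{u-\tau}\boldsymbol f(X_\tau)\bigr).$$

Take a regular conditional distribution of $\bigl((X_{\tau+t_j})_j,N,S,\zeta\bigr)$ given $\mathcal F_\tau$, with the filtration generated by these data. The Markov and martingale properties amount to countably many identities, so they hold under almost every conditional law. Choose one such law for which (5.3) holds. Under it, the point $x=X_\tau$ and the maps $H_j$ are deterministic.

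Property (a) follows from the definition of $\zeta$. Outside $\mathcal A_a\cup\mathcal D_a$, we have $\zeta=T$ and $S_{T/2}\ge1/L$, which gives (b). Outside $\mathcal D_a$, we have $|\bar U_t-N_t|\le\kappa$ for $t\le\zeta$, which gives (c). This completes the proof of the proposition, and hence of Theorem 3.1. ∎
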